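# Restricted Delaunay complexes of an ellipsoid: a short proof of Oudot's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudot proved that the restricted Delaunay complex of a dense, well-separated sample of a hypersurface in $\mathbb R^4$ need not be homotopy equivalent to the hypersurface, and need not contain the witness complex. We give a short elementary proof that uses the single ellipsoid $2x^2+y^2+z^2+t^2=1$ at every sampling density. We place a Voronoi vertex just inside the ellipsoid so that all five of its Voronoi edges cross the ellipsoid. The restricted Delaunay complex then contains a hollow 4-simplex, which gives both conclusions.

## 1. Introduction

### Definitions

Let $M$ be a compact hypersurface without boundary in Euclidean space. Its *reach* $\operatorname{rch}(M)$ is its distance to its medial axis. A set $L\subseteq M$ is an *$\varepsilon$-sample* if every point of $M$ is within distance $\varepsilon$ of $L$. It is *$\varepsilon$-sparse* if its points are pairwise at least $\varepsilon$ apart. All distances are Euclidean.

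Let $L\subset M$ be finite, and call its points *landmarks*. Write $N(X)$ for the set of landmarks nearest to a point $X$. The *restricted Delaunay complex* is the nerve of the Voronoi diagram restricted to $M$:

$$\mathcal D^M(L)=\{\alpha\neq\emptyset:\ \alpha\subseteq N(X)\text{ for some }X\in M\}.$$

A point $w$ *witnesses* $\alpha\subseteq L$ if $|w-p|\le |w-q|$ for all $p\in\alpha$ and $q\in L\setminus\alpha$. The *witness complex* $\mathcal C^W(L)$ consists of the simplices $\alpha$ such that every nonempty subset of $\alpha$ has a witness in $W$. We identify a simplex with its vertex set. Homology has coefficients in $\mathbb Z/2$.

### Previous results

For sufficiently dense generic samples of a smooth surface in $\mathbb R^3$, the restricted Delaunay complex is homeomorphic to the surface [1] and contains the witness complex [2]. Recent improvements of the sampling bound are in [7, 9]. Even for surfaces, the witness complex need not contain the restricted Delaunay complex [6].

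Cheng, Dey and Ramos [5] observed that on a 3-manifold, a nearly flat restricted Delaunay tetrahedron can have a normal far from that of the manifold. Building on their example, Oudot proved the following. See also Boissonnat, Guibas and Oudot [4].

**Oudot's theorem** [8, Theorems 2.1–2.3]. *Let $0<\mu,\nu<1/3$. For each statement below, there are a compact closed hypersurface $M\subset\mathbb R^4$ and an $\Omega(\varepsilon)$-sparse $O(\varepsilon)$-sample $L$ of $M$ for which it holds. Here $\varepsilon=\mu\operatorname{rch}(M)$, and the implied constants are absolute.*

1. *$\mathcal D^M(L)$ is not homeomorphic to $M$.*
2. *$\mathcal D^M(L)$ is not homotopy equivalent to $M$.*
3. *$\mathcal C^W(L)\not\subseteq\mathcal D^M(L)$ for some $\nu\operatorname{rch}(M)$-sample $W$ of $M$. The set $W$ can be taken finite or infinite, and arbitrarily dense.*

The proof in [8] adds four bumps to a smoothed hypercube while controlling the reach. It follows the nearby Voronoi faces using circumcentre computations and the Amenta–Bern normal lemma. It then deflates one bump and compares Euler characteristics, concluding that at least one of two complexes has the wrong homotopy type.

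Boissonnat, Dyer, Ghosh and Martynchuk [3] later gave a counterexample for the intrinsic Delaunay complex of a fixed Riemannian manifold, in each dimension at least three. It exists at all small scales and is stable under perturbation. They remark that the same qualitative construction applies to the restricted complex. Their obstruction is a triangle lying in only one tetrahedron, which rules out a homeomorphism but does not by itself rule out a homotopy equivalence. I know of no proof of statements 2 and 3 by a route other than that of [4, 8].

### What is new

We give a direct proof of the following strengthening. Let

$$E=\{(x,y,z,t)\in\mathbb R^4:\ 2x^2+y^2+z^2+t^2=1\}.$$

**Theorem 1.** *For every $0<\varepsilon\le1$ there is an $(\varepsilon/30)$-sparse $\varepsilon$-sample $L$ of $E$ such that:*

*(a) $\dim H_3(\mathcal D^E(L))\ge2$;*

*(b) there are five points of $E$ such that $\mathcal C^W(L)\not\subseteq\mathcal D^E(L)$ for every $W\subseteq E$ containing them.*

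**Theorem 1 implies all of Oudot's theorem.** The reach of $E$ is positive because $E$ is smooth and compact. It is at most $1$ because the centre of $E$ lies on the medial axis. So we may take $M=E$ and $\varepsilon=\mu\operatorname{rch}(E)$. Since $E$ is homeomorphic to $S^3$, we have $\dim H_3(E)=1$, and (a) gives statements 1 and 2. For statement 3, add the five points in (b) to any finite or infinite sample of the desired density.

The proof never deforms the manifold, so no reach estimates are needed. It uses only the Voronoi diagram of one simplex inscribed in the unit sphere, and it exhibits the offending cycles explicitly. No result from the cited papers is used.

Three ideas are inherited. Nearly flat simplices have badly behaved normals [5]. A local configuration can be completed greedily to a sample, and a hollow simplex can separate the witness complex from the restricted Delaunay complex; both devices appear in [8]. The hollow simplex there is a tetrahedron, whereas ours is full-dimensional.

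Section 2 contains the whole proof of Theorem 1. Section 3 gives extensions that are not needed for Oudot's theorem.

## 2. Proof of Theorem 1

Put $R=\sqrt{36/\varepsilon^2-1}>5$. Scale $E$ by $6/\varepsilon$ and move its centre to $o=(0,0,0,R)$. The result is the ellipsoid $M=\{F=0\}$, where

$$F(X)=\bigl(|X|^2-1\bigr)+\bigl(x^2-2Rt\bigr),\qquad X=(x,y,z,t).$$

It suffices to find a $\frac15$-sparse $6$-sample of $M$ satisfying (a) and (b). Note that

$$F(0)=-1,\qquad F(0,0,\pm2,0)=3 .$$

### Step 1. A flat simplex

Both brackets in $F$ vanish on the arc

$$\gamma(x)=\Bigl(x,\ g(x),\ 0,\ \frac{x^2}{2R}\Bigr),\qquad 0\le x\le\frac45,$$

where $g=\sqrt{1-u}$ and $u(x)=x^2+x^4/(4R^2)<1$. So $\gamma$ lies on $M$, on the unit sphere, and in the hyperplane $H=\{z=0\}$.

*No four points of $\gamma$ are coplanar.* Otherwise a function $a+bx+cx^2+\lambda g(x)$, with coefficients not all zero, would have four zeros. A nonzero polynomial of degree at most two cannot, so $\lambda\ne0$. By Rolle's theorem, $g'''$ would then vanish somewhere in $(0,\frac45)$. But $u',u'',u'''$ are positive there, so

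$$g'''=-\frac{u'''}{2g}-\frac{3u'u''}{4g^3}-\frac{3(u')^3}{8g^5}<0 .$$

Take five points of the arc and rotate the first slightly out of $H$:

$$p_0=(0,\cos\varphi,\sin\varphi,0),\qquad p_k=\gamma(k/5)\quad(k=1,2,3,4).$$

All five lie on $M$ and on the unit sphere. Their $x$-coordinates differ by at least $\frac15$. For small $\varphi>0$ they form a nondegenerate 4-simplex $\sigma$, because $p_1,\dots,p_4$ affinely span $H$ and $p_0\notin H$. Let $n_i$ be the outer unit normal of its facet $\tau_i=\sigma\setminus\{p_i\}$.

As $\varphi\to0$, we have $p_0\to\gamma(0)$, so every facet tends to a nondegenerate tetrahedron in $H$. Its normal line therefore tends to the $z$-axis. Since $F(0,0,\pm2,0)>0$, we can fix $\varphi>0$ so small that

$$F(2n_i)>0\qquad(i=0,\dots,4).\tag{1}$$

### Step 2. The sample

Let $\sigma'\subset M$ be the reflection of $\sigma$ in the centre $o$. Its distance from $\sigma$ is at least $2R-2>6$.

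Start with the ten points of $\sigma\cup\sigma'$. As long as some point of $M$ is more than $6$ away from all points chosen so far, add it. By compactness the process stops, and it produces a $\frac15$-sparse $6$-sample $L$.

Every landmark outside $\sigma$ is more than $6$ away from every vertex of $\sigma$, and likewise for $\sigma'$. The triangle inequality gives

$$|X-p|\le3<|X-q|\qquad\text{whenever } |X|\le2,\ \ p\in\sigma,\ \ q\in L\setminus\sigma.\tag{2}$$

### Step 3. The simplex is hollow

*Claim. Each $\tau_i$ is a maximal simplex of $K=\mathcal D^M(L)$.*

The vertices of $\sigma$ are unit vectors, so those nearest to a point $X$ are those that maximize $X\cdot p$. Hence all vertices of $\tau_i$ are nearest to $X$ among the vertices of $\sigma$ if and only if $X=sn_i$ with $s\ge0$. When $s>0$, the remaining vertex $p_i$ is strictly farther away.

The function $s\mapsto F(sn_i)$ is a convex quadratic. It is negative at $0$ and, by (1), positive at $2$. So the ray $\{sn_i:s\ge0\}$ meets $M$ in exactly one point $w_i$, and $0<|w_i|<2$. By (2),

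$$N(w_i)=\tau_i .$$

Thus $\tau_i\in K$. Any $X\in M$ with $N(X)\supseteq\tau_i$ lies on the ray, and so equals $w_i$. Hence no larger simplex of $K$ contains $\tau_i$, which proves the claim.

The same argument, reflected in $o$, applies to the facets of $\sigma'$.

### Step 4. Conclusion

(a) The sum of the five facets of $\sigma$ is a 3-cycle of $K$, and so is the sum of the five facets of $\sigma'$. These ten tetrahedra are distinct and maximal, so none occurs in the boundary of a 4-chain of $K$. The two cycles are therefore linearly independent in $H_3(K)$.

(b) The point $w_i$ witnesses every nonempty subset of $\tau_i$. By (2), it also witnesses $\sigma$. So $\sigma\in\mathcal C^W(L)$ whenever $W$ contains $w_0,\dots,w_4$. But $\sigma\notin K$, because its facets are maximal in $K$. $\qquad\blacksquare$

## 3. Extensions

The same construction works in every higher dimension, gives unboundedly many cycles, and does not depend on any degeneracy. For $d\ge4$, let

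$$E_d=\{X\in\mathbb R^d:\ |X|^2+x^2=1\},$$

where $x$ is the first coordinate of $X$.

**Theorem 2.** *For every $d\ge4$ there is $c_d>0$ with the following property. For every $0<\varepsilon\le1$, there is an $\frac{\varepsilon}{12d}$-sparse $\varepsilon$-sample $L$ of $E_d$ such that:*

*(a) $\dim H_{d-1}(\mathcal D^{E_d}(L))\ge\max\{2,\ c_d\,\varepsilon^{2-d}\}$;*

*(b) for some $\delta>0$, every $\delta$-sample $W$ of $E_d$ satisfies $\mathcal C^W(L)\not\subseteq\mathcal D^{E_d}(L)$.*

*Moreover, (a) and (b) persist under all sufficiently small perturbations of the points of $L$ within $E_d$.*

**Proof.** Use coordinates $(x,y,z,t)$ followed by $d-4$ further coordinates. Define $R$, $F$, $M$ and $H$ by the same formulas as before, and pad $o$ and $p_0$ with zeros.

*The simplex.* For $0\le x\le\frac12$, put

$$\gamma(x)=\Bigl(x,\ g(x),\ 0,\ \frac{x^2}{2R},\ x^3,\dots,x^{d-2}\Bigr),$$

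where

$$g=\sqrt{1-u},\qquad u=x^2+\frac{x^4}{4R^2}+\sum_{j=3}^{d-2}x^{2j}<\frac13 .$$

For $d=4$ the extra coordinates and the sum are absent. Again $\gamma$ lies on $M$, on the unit sphere, and in $H$. Differentiating $g^2=1-u$ gives, for $m\ge1$,

$$2g\,g^{(m)}=-u^{(m)}-\sum_{0<j<m}\binom mj g^{(j)}g^{(m-j)} .$$

For $x>0$ we have $u'>0$ and $u^{(m)}\ge0$. By induction, $g^{(m)}<0$ there for every $m\ge1$.

Along $\gamma$, an affine function on $H$ has the form $P+\lambda g$, where $P$ is a polynomial of degree at most $d-2$. If it has $d$ zeros, Rolle's theorem applied $d-1$ times gives $\lambda=0$. Then $P=0$, and the affine function is zero. So any $d$ points of $\gamma$ affinely span $H$.

Put $p_k=\gamma(k/(2d))$ for $1\le k\le d$. As in Step 1, for small $\varphi>0$ the set $\sigma=\{p_0,\dots,p_d\}$ is a nondegenerate $d$-simplex, all of whose outer normals satisfy (1). Its vertices are at least $1/(2d)$ apart.

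*Many cycles.* The $(d-2)$-sphere $\Sigma=\{X:\ x=0,\ |X-o|=R\}$ contains the origin. The isometries that fix $o$ and preserve the coordinate $x$ preserve $M$ and act transitively on $\Sigma$.

Choose a maximal $9$-sparse set $A\subset\Sigma$ containing $0$ and $2o$. The balls of radius $9$ about its points cover $\Sigma$, and $R\ge5/\varepsilon$. Comparing volumes gives $|A|\ge\max\{2,c_d\,\varepsilon^{2-d}\}$ for some $c_d>0$ depending only on $d$.

Use these isometries to place a copy of $\sigma$ on $M$ with circumcentre at each point of $A$, keeping $\sigma$ itself at $0$. Different copies are at least $7$ apart. Complete their union to a sample as in Step 2. Step 3 applies to each copy, and Step 4 gives $|A|$ independent classes in $H_{d-1}$. Scaling back gives the stated sampling constants and proves (a).

*Every dense witness set.* Let $\alpha$ be a nonempty proper subset of $\sigma$, and choose $p_i\notin\alpha$. For $\eta>0$, let $n$ be the unit vector in the direction of

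$$n_i+\eta\sum_{j:\ p_j\notin\alpha}n_j .$$

The vertices of $\sigma$ that maximize $n\cdot p$ are exactly those of $\bigcap_{p_j\notin\alpha}\tau_j=\alpha$. For small $\eta$ we have $F(2n)>0$, so $M$ contains a point $w=sn$ with $0<s<2$.

By (2), every point of $\alpha$ is strictly closer to $w$ than every landmark outside $\alpha$. The same is true for $\alpha=\sigma$ with $w=w_0$. So each face of $\sigma$ is witnessed by every point of some nonempty open subset of $M$. For small $\delta$, every $\delta$-sample meets all of these finitely many open sets. Then $\sigma\in\mathcal C^W(L)\setminus\mathcal D^M(L)$, which proves (b).

*Stability.* The circumcentre $c$ and the outer normals $n_i$ of a nondegenerate simplex depend continuously on its vertices. After a sufficiently small perturbation of $L$ within $M$, we therefore still have

$$F(c)<0<F(c+2n_i)\qquad\text{for all } i.$$

By (2) and compactness, every $X$ with $|X-c|\le2$ is still strictly closer to each vertex of $\sigma$ than to any landmark outside $\sigma$. The corresponding statements hold for each copy of $\sigma$. The proofs of (a) and (b) now apply unchanged, with rays issuing from $c$ in place of the origin. $\qquad\blacksquare$

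The bad samples thus contain a nonempty open subset of the configuration space, so no general-position assumption excludes them.
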